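# The exact length of controlled bad sequences in Dickson's Lemma

Claude

*Autonomous unpublished manuscript*

## Abstract

Figueira, Figueira, Schmitz and Schnoebelen bounded the length of bad sequences over finite sums of powers of $\mathbb N$, when the infinity norm of the terms is controlled by a function $f$. Their upper and lower bounds lie at the same level of the Fast Growing Hierarchy, but are numerically far apart. We determine the maximal length exactly, for every finite sum of powers of $\mathbb N$, every nondecreasing $f$ and every starting point. It is given by a two-line recursion, and is attained by greedy descent along a well-order that does not depend on $f$. The same number is the maximal length of an ascending chain of polynomial ideals or modules with controlled degree in each variable. For $f(x)=x+1$, dimension $k\ge3$ and initial norm $t\ge1$, the length lies between the consecutive Ackermann values $\mathrm{Ack}_k(kt+2)$ and $\mathrm{Ack}_k(kt+3)$.

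## 1. Introduction

Let $\tau=(k_1,\dots,k_r)$, where $r\ge1$ and $0\le k_1\le\dots\le k_r$. Let $\mathbb N^\tau$ be the disjoint union of $\mathbb N^{k_1},\dots,\mathbb N^{k_r}$. Each summand carries the product order $\le$, and elements of different summands are incomparable. We write $x[0],\dots,x[d-1]$ for the coordinates of $x\in\mathbb N^d$, and $|x|$ for their maximum. The empty tuple has norm $0$.

A sequence $x_0,x_1,\dots$ is *bad* if there are no $i<j$ with $x_i\le x_j$. Fix a nondecreasing function $f:\mathbb N\to\mathbb N\setminus\{0\}$. The sequence is *$t$-controlled* if $|x_i|<f(t+i)$ for all $i$. Let $L_\tau(t)$ be the maximal length of a $t$-controlled bad sequence over $\mathbb N^\tau$. We write $L_k(t)$ when $\tau=(k)$.

### 1.1 Previous results

Improving on McAloon [10] and Clote [4], Figueira, Figueira, Schmitz and Schnoebelen [5] proved that

$$L_k(t)\le G_k(t)-t,\qquad\text{where}\quad G_0(t)=t+1,\quad G_d(t)=G_{d-1}^{\,d(f(t)-1)}(t+1).\tag{1}$$

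Exponents on functions denote iteration. For $r$ copies of $\mathbb N^k$ their bound is $G_k^r(t)-t$. Their main theorem places this bound in the fast-growing class $\mathfrak F_{\gamma+k-1}$ when $f\in\mathfrak F_\gamma$, $\gamma\ge1$ and $f(x)\ge x$. Using lexicographically decreasing sequences, they showed that this level cannot be lowered in general. They computed $L_0$ and $L_1$, and remarked that exact formulae that work generally are harder to find. Their theorem remains the standard tool; see for instance [2, Theorem 2.9].

Schmitz and Schnoebelen [13] recast the upper bound in the Cichoń hierarchy. Abriola, Figueira and Senno [1] obtained bounds by a reduction to the lexicographic order.

Exact lengths are known in two neighbouring settings.

* For well-orders, they are known for the lexicographic order [5] and for all ordinals below $\varepsilon_0$ [12].
* For control by total degree, they follow from Macaulay's theorem. This is due to Moreno Socías [11]; see also León Sánchez and Ovchinnikov [7] and Li et al. [9].

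For the product order with the infinity norm, to our knowledge only non-matching bounds were known, already in dimension $2$.

### 1.2 New results

For integers $d,t\ge0$ and $0\le q\le d(f(t)-1)$, define

$$E_{d,q}(t)=\begin{cases}t+1&\text{if }q=d(f(t)-1),\\[2pt] E_{d-1,\;q-\lfloor q/d\rfloor}\bigl(E_{d,q+1}(t)\bigr)&\text{if }q<d(f(t)-1).\end{cases}\tag{2}$$

We check in Section 5 that this is well defined.

**Theorem 1.** For every $\tau$, every nondecreasing $f$ and every $t$,

$$L_\tau(t)=\bigl(E_{k_r,0}\circ\dots\circ E_{k_1,0}\bigr)(t)-t .$$

The maximum is attained by the greedy sequence defined in Section 1.3.

The earlier bound (1) is what one obtains by replacing the index $q-\lfloor q/d\rfloor$ in (2) with $0$.

By [5, Section 4], the longest controlled sequence over $\mathbb N^\tau$ with no increasing subsequence of length $s+1$ has the same length as the longest controlled bad sequence over $s$ copies of $\mathbb N^\tau$. So Theorem 1 determines these lengths too.

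The upper bound holds in greater generality.

**Theorem 2.** Let $K$ be a field, let $R=K[X_0,\dots,X_{k-1}]$, and let $\tau=(k,\dots,k)$ have $r$ entries. Consider chains of submodules
$$0=M_0\subsetneq M_1\subsetneq\dots\subsetneq M_m\subseteq R^r$$
in which each $M_{i+1}$ is generated by elements of degree less than $f(t+i)$ in each variable. The largest possible $m$ is $L_\tau(t)$.

The recursion yields explicit answers.

**Corollary 3.** If $f(x)=ax+b$ for $x\ge t$, with $a\ge1$, then
$$L_2(t)=\sum_{c=1}^{f(t)}\frac{(a+1)^{2c-1}-1}{a}.$$

For example, the sequence of length $14$ exhibited in [5, Section 6] for $f(x)=2x$ and $t=1$ is optimal.

Put $\mathrm{Ack}_1(x)=2x$ and $\mathrm{Ack}_{k+1}(x)=\mathrm{Ack}_k^x(1)$.

**Corollary 4.** If $f(x)=x+1$, then for all $k\ge3$ and $t\ge1$,
$$\mathrm{Ack}_k(kt+2)<L_k(t)<\mathrm{Ack}_k(kt+3).$$
In contrast, for every fixed $c$, the bound (1) exceeds $\mathrm{Ack}_k(kt+c)$ for all large $t$.

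Here is a comparison for $f(x)=x+1$.

| | lower bound of [5] | exact value | upper bound of [5] |
|---|---|---|---|
| $L_2(t)+t$ | $2^{t+1}(t+1)-1$ | $(8\cdot4^{t}-5)/3$ | $4^t(t+2)-1$ |
| $L_3(1)$ | $2046$ | $(2^{2796203}-8)/3$ | larger than $2^{2^{133}}$ |

### 1.3 The extremal sequence

Give $x\in\mathbb N^d$ the set of $d$ *labels*
$$S(x)=\{d\,x[j]+j:0\le j<d\}.$$
For distinct $x,x'\in\mathbb N^d$, put
$$x\prec x'\quad\Longleftrightarrow\quad\min\bigl(S(x)\,\triangle\,S(x')\bigr)\in S(x).$$

This compares the increasing lists of labels lexicographically, so it is a well-order. It extends the product order: if $x\le x'$, then every label in $S(x')\setminus S(x)$ exceeds the label of the same coordinate in $S(x)\setminus S(x')$.

Extend $\prec$ to $\mathbb N^\tau$ by placing the whole of summand $s$ above the whole of summand $s+1$. Thus the summands of smallest dimension are on top.

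The *greedy sequence* started at time $t$ is defined by
$$y_i=\max_{\prec}\{x\in\mathbb N^\tau:\ |x|<f(t+i),\ x\prec y_{i-1}\}.$$
The condition $x\prec y_{i-1}$ is omitted for $i=0$, and the sequence stops when the set is empty. It is finite, $t$-controlled and bad.

To prove that it is optimal, we count the points of the current box that are excluded by the terms chosen so far. This follows the Hilbert-function comparison of [11, 7], with an isoperimetric inequality in place of Macaulay's theorem. Section 2 proves that inequality for one summand, and Section 3 extends it to sums. Section 4 proves optimality, and Sections 5 and 6 compute the length.

## 2. An isoperimetric inequality

For $A\subseteq\mathbb N^d$, put $A^+=A+\{0,1\}^d$. A *down-set* is a set closed downwards under $\le$. A *box* is a product of finite initial intervals of $\mathbb N$.

The *cube order* of Bollobás and Leader [3] is
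$$y\lhd y'\quad\Longleftrightarrow\quad\max\bigl(S(y)\,\triangle\,S(y')\bigr)\in S(y').$$
It also extends $\le$, and every point has finitely many predecessors. Let $I_d(m)$ be its initial segment of size $m$, which is a down-set. Put
$$\psi_d(m)=|I_d(m)^+|.$$
In dimension $0$ we have $\psi_0(0)=0$ and $\psi_0(1)=1$.

Labels are ordered in the same way as the pairs $(x[j],j)$ are ordered lexicographically. This gives the following deletion property.

> **(D)** If two tuples agree in coordinate $j$, deleting that coordinate does not change their comparison under $\prec$ or under $\lhd$.

**Proposition 5.** Every finite $A\subseteq\mathbb N^d$ satisfies $|A^+|\ge\psi_d(|A|)$.

This inequality is known. For down-sets it is a result of Veomett and Radcliffe [14, Corollary 1], and it is closely related to the coloured Kruskal–Katona theorem [6]. We include a short proof, because we also need the next lemma. Lev and Rudnev [8] prove an analogous lemma for sums of hyperplane projections, and use similar rearrangements of slices and faces.

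**Lemma 6.** Suppose that Proposition 5 holds in dimension $d\ge1$. If $I_d(N)$ is a box and $0\le a,b\le N$, then
$$\psi_d(a)+\psi_d(b)\ge\psi_d\bigl(\min(a+b,N)\bigr)+\psi_d\bigl(\max(a+b-N,0)\bigr).$$

*Proof.* Consider the pairs $(a',b')$ with $0\le b'\le a'\le N$ and $a'+b'=a+b$. Among those that minimize $\psi_d(a')+\psi_d(b')$, choose the one with $a'$ largest. It suffices to show that $a'=N$ or $b'=0$.

Suppose not. Let $A=I_d(a')$, and let $B$ be the image of $I_d(b')$ under the central reflection of the box $I_d(N)$. Since $\{0,1\}^d$ is centrally symmetric, $|B^+|=\psi_d(b')$. The top corner of the box lies in $B\setminus A$, so $a'<|A\cup B|\le N$.

We have $(A\cup B)^+=A^+\cup B^+$ and $(A\cap B)^+\subseteq A^+\cap B^+$. Hence
$$\psi_d(|A\cup B|)+\psi_d(|A\cap B|)\le|A^+|+|B^+|=\psi_d(a')+\psi_d(b').$$
This contradicts the choice of $a'$. ∎

We record two facts before proving the proposition.

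**Weights.** Let $z(y)$ be the number of zero coordinates of $y$. If $A$ is a finite down-set, then $v\in\mathbb N^d$ lies in $A^+$ exactly when $(\max(v[j]-1,0))_j\in A$. Therefore
$$|A^+|=w(A):=\sum_{y\in A}2^{z(y)}.\tag{3}$$

**Faces.** Let $d\ge1$ and $p=da+j$, with $0\le j<d$. The set
$$Q_p=\{y\in\mathbb N^d:\max S(y)<p\}$$
is an initial segment of $\lhd$. It is a box whose first $j$ sides have $a+1$ points and whose other sides have $a$ points. In particular, arbitrarily large initial segments are boxes, so the conclusion of Lemma 6 implies that $\psi_d$ is subadditive.

The face $Q_{p+1}\setminus Q_p$ lies in the hyperplane $y[j]=a$. Deleting coordinate $j$ turns it into the box $I_{d-1}(N_p)$, where
$$N_p=(a+1)^ja^{d-1-j}\qquad(0^0=1).$$
By (D), this deletion preserves the cube order. If $p\ge d$, then $a\ge1$, so it also preserves weights. Thus
$$\psi_d(|Q_p|+u)=\psi_d(|Q_p|)+\psi_{d-1}(u)\qquad(p\ge d,\ 0\le u\le N_p).\tag{4}$$

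*Proof of Proposition 5.* The case $d=0$ is trivial.

*Step 1: reduction to down-sets.* Fix a coordinate direction, and write $A_v\subseteq\mathbb N$ for the fibre of $A$ over $v\in\mathbb Z^{d-1}$. The fibre of $A^+$ over $v$ is
$$\bigcup_{e\in\{0,1\}^{d-1}}(A_{v-e}+\{0,1\}).$$
If it is nonempty, it has at least $1+\max_e|A_{v-e}|$ points, with equality when all fibres of $A$ are initial intervals. So replacing each fibre of $A$ by the initial interval of the same size does not increase $|A^+|$.

A replacement that changes $A$ decreases the sum of all coordinates of its points. Repeating such replacements therefore ends at a down-set.

It remains to prove $w(A)\ge\psi_d(m)$ for down-sets $A$ of size $m$. We use induction on $d$, and then on $m$. If $d=1$ or $m\le1$, then $A=I_d(m)$. So assume $d,m\ge2$, and write
$$m=|Q_p|+u,\qquad p=da+j\ge d,\quad 0\le j<d,\quad 1\le u\le N_p .$$
Put $N=N_{p-1}$. If $j\ge1$, then $(a+1)N=|Q_p|$. If $j=0$, then $N=a^{d-1}$ and $|Q_p|=a^d$. In both cases
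$$(a+1)N\ge|Q_p|.\tag{5}$$

*Step 2: a numerical inequality.* We claim that
$$\psi_d(m)-\psi_d(m-s)\le\psi_{d-1}(s)\qquad\text{for }1\le s\le\max(u,N).\tag{6}$$

If $s\le u$, then by (4) the left side is $\psi_{d-1}(u)-\psi_{d-1}(u-s)$. Subadditivity in dimension $d-1$ gives (6).

If $u<s\le N$, then $N\ge2$. Since $N_{d-1}=1$, this forces $p-1\ge d$. Applying (4) at $p$ and at $p-1$, we find that the left side is
$$\psi_{d-1}(u)+\psi_{d-1}(N)-\psi_{d-1}(N+u-s).$$
Lemma 6 in dimension $d-1$, applied to $s$ and $N+u-s$, gives (6).

*Step 3: removing a small cap.* A *cap* of $A$ is a set $C=\{y\in A:y[i]=c\}$, where $c=\max_{y\in A}y[i]$ and $c\ge1$. Then $A\setminus C$ is a down-set, and deleting coordinate $i$ turns $C$ into a down-set of the same weight. By induction,
$$w(A)\ge\psi_d(m-|C|)+\psi_{d-1}(|C|).$$
By (6), it suffices to find a cap with at most $\max(u,N)$ points.

Since $m>a^d$, some coordinate $i$ takes a value at least $a$ on $A$. Let $A^{(c)}\subseteq\mathbb N^{d-1}$ be the slice of $A$ at $y[i]=c$. The slices are down-sets of nonincreasing size, and
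$$w(A)=2w(A^{(0)})+\sum_{c\ge1}w(A^{(c)}).$$
Replace each slice by the initial segment of the same size. The result is a down-set of size $m$, and by induction on $d$ its weight is no larger. So we may assume that all these slices are initial segments.

If the cap in direction $i$ has at most $N$ points, we are done. Otherwise every nonempty slice has more than $N$ points. Then $A$ properly contains the box $P$ whose slices at $0,\dots,a$ equal $I_{d-1}(N)$. A point of $A\setminus P$ lies beyond $P$ in some coordinate, so the cap of $A$ in that direction is disjoint from $P$. By (5), this cap has at most $m-(a+1)N\le u$ points. ∎

Lemma 6 now holds in every dimension $d\ge1$.

## 3. Growth of final segments in $\mathbb N^\tau$

For $n\ge1$, put $B_n=\{x\in\mathbb N^\tau:|x|<n\}$. For $U\subseteq B_n$, define $U^+\subseteq B_{n+1}$ summand by summand. A *final segment* of $B_n$ is a subset closed upwards in $(B_n,\prec)$.

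**Proposition 7.** Let $T$ be a final segment of $B_n$, and let $U\subseteq B_n$ satisfy $|U|\ge|T|$. Then $|U^+|\ge|T^+|$.

*Proof.* We may assume $|U|=|T|$.

On the cube $\{0,\dots,n-1\}^d$, define the involution $\rho$ by
$$\rho(x)[d-1-j]=n-1-x[j].$$
It replaces each label $p$ with $dn-1-p$. Hence $x\prec x'$ if and only if $\rho(x')\lhd\rho(x)$. The cube is an initial segment of $\lhd$, so $\rho$ sends its $\prec$-final segment of size $m$ to $I_d(m)$. Moreover $|\rho(A)^+|=|A^+|$ for every subset $A$ of the cube.

Suppose $U$ has $m_s$ points in summand $s$. By Proposition 5,
$$|U^+|\ge\Psi(m_1,\dots,m_r):=\sum_s\psi_{k_s}(m_s).$$
By the previous paragraph, the corresponding inequality for $T$ is an equality. The set $T$ fills the summands in the order $1,2,\dots,r$. So it suffices to show that this distribution minimizes $\Psi$ among the vectors with the given total and with $0\le m_s\le n^{k_s}$.

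We claim that for $e\le d$, $0\le a\le n^e$ and $0\le b\le n^d$,
$$\psi_e(a)+\psi_d(b)\ge\psi_e\bigl(\min(a+b,n^e)\bigr)+\psi_d\bigl(\max(a+b-n^e,0)\bigr).\tag{7}$$

If $n=1$ or $d=0$, then $a,b\le1$. The only nontrivial case is $(a,b)=(0,1)$, where (7) reads $2^d\ge2^e$.

Otherwise $n\ge2$ and $d\ge1$. Apply (4) with $p=cn-1\ge c$ in each dimension $c=d,d-1,\dots,e+1$. With $D=n^d-n^e$, this gives
$$\psi_d(D+u)=\psi_d(D)+\psi_e(u)\qquad(0\le u\le n^e).$$
Now apply Lemma 6 to $D+a$ and $b$, with $N=n^d$, and subtract $\psi_d(D)$ from both sides. The result is (7).

Finally, take the lexicographically largest vector that minimizes $\Psi$. If there were $s<s'$ with $m_s<n^{k_s}$ and $m_{s'}>0$, then (7) would give a lexicographically larger minimizer. So this vector fills the summands in order. ∎

For $y\in B_n$, put $T_n(y)=\{x\in B_n:x\succeq y\}$. The next lemma shows that these extremal sets remain extremal when the box grows.

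**Lemma 8.** If $y\in B_n$, then $T_n(y)^+=T_{n+1}(y)$.

*Proof.* The inclusion $\subseteq$ holds because $\preceq$ extends $\le$.

Conversely, let $x\in T_{n+1}(y)$. Obtain $\bar x\in B_n$ by replacing every coordinate of $x$ equal to $n$ with $n-1$. Then $x\in\{\bar x\}^+$, so it suffices to show $\bar x\succeq y$. This is clear if $x$ and $y$ lie in different summands.

Suppose they lie in the same summand $\mathbb N^d$, and that $\bar x\prec y$. The least label of $S(\bar x)\triangle S(y)$ is then $d\bar x[j]+j$ for some $j$ with $\bar x[j]<y[j]\le n-1$. This label is less than $d(n-1)$. But $x$ and $\bar x$ have the same labels below $d(n-1)$. Hence $x\prec y$, a contradiction. ∎

## 4. The greedy sequence is optimal

Put $n_i=f(t+i)$, and let $y_0,\dots,y_{\ell-1}$ be the greedy sequence.

**Lemma 9.** Suppose that sets $U_{i,n}\subseteq B_n$, given for $0\le i\le m$ and $n\ge1$, satisfy

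* (i) $U_{i,n}^+\subseteq U_{i,n+1}$ for all $i$ and $n$;
* (ii) $|U_{i+1,n_i}|>|U_{i,n_i}|$ for all $i<m$.

Then $m\le\ell$.

*Proof.* Suppose $m>\ell$. Put $T_{0,n}=\emptyset$. For $1\le i\le\ell$ and $n\ge n_{i-1}$, put $T_{i,n}=T_n(y_{i-1})$. We prove by induction that
$$|U_{i,n_i}|\ge|T_{i,n_i}|\qquad(0\le i\le\ell).$$

This is trivial for $i=0$. Assume it holds for some $i<\ell$. By definition, $y_i$ is the largest element of $B_{n_i}\setminus T_{i,n_i}$. Together with (ii), this gives
$$|U_{i+1,n_i}|\ge|T_{i,n_i}|+1=|T_{i+1,n_i}|.$$
Whenever $n\ge n_i$ and $|U_{i+1,n}|\ge|T_{i+1,n}|$, condition (i), Proposition 7 and Lemma 8 give
$$|U_{i+1,n+1}|\ge|U_{i+1,n}^+|\ge|T_{i+1,n}^+|=|T_{i+1,n+1}|.$$
Since $n_{i+1}\ge n_i$, the inequality propagates to $n=n_{i+1}$. This completes the induction.

The greedy sequence stops after $\ell$ terms, so $T_{\ell,n_\ell}=B_{n_\ell}$. Hence $U_{\ell,n_\ell}=B_{n_\ell}$, which contradicts (ii) for $i=\ell$. ∎

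**Optimality among bad sequences.** Given a $t$-controlled bad sequence $x_0,\dots,x_{m-1}$, put
$$U_{i,n}=\{x\in B_n:\ x_j\le x\text{ for some }j<i\}.$$
Condition (i) is clear. Condition (ii) holds because $U_{i+1,n_i}$ contains $U_{i,n_i}$ and also the new point $x_i$. Thus $m\le\ell$. The greedy sequence is itself controlled and bad, so
$$L_\tau(t)=\ell.\tag{8}$$

**Proof of Theorem 2.** Identify the monomials of $R^r$ with $\mathbb N^\tau$, and fix any monomial order. Let $V_n$ be the $K$-span of $B_n$. Let $U_{i,n}$ be the set of leading monomials of the nonzero elements of $M_i\cap V_n$. By Gaussian elimination,
$$|U_{i,n}|=\dim_K(M_i\cap V_n).$$

Multiplication by $X^e$, for $e\in\{0,1\}^k$, maps $M_i\cap V_n$ into $M_i\cap V_{n+1}$ and adds $e$ to leading exponents. This gives (i). Some generator of $M_{i+1}$ lies in $V_{n_i}\setminus M_i$, which gives (ii). So $m\le\ell=L_\tau(t)$.

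Equality is attained when $M_i$ is generated by the monomials $y_0,\dots,y_{i-1}$. ∎

**Remark.** Monotonicity of $f$ is needed. In $\mathbb N^2$ with strict bounds $3,3,3,3,2,2,\dots$, the greedy sequence has $7$ terms. The controlled bad sequence
$$(2,2),(2,1),(1,2),(2,0),(1,1),(1,0),(0,1),(0,0)$$
has $8$.

## 5. The length of the greedy sequence

Define the greedy sequence of a subset $X\subseteq\mathbb N^\tau$ as before, with all choices restricted to $X$. If it starts at time $t$ and has $\ell$ terms, we say that it *finishes at time* $t+\ell$.

Suppose the $\prec$-least element of $X$ has norm less than $f(t)$. This element remains available until it is chosen, so the greedy sequence ends with it. This gives the following concatenation property.

> **(C)** Suppose that $X$ lies entirely above $Y$, and that the least element of $X$ has norm less than $f(t)$. Then the greedy sequence of $X\cup Y$ from time $t$ is that of $X$, followed by that of $Y$ started when the first one finishes.

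For $d\ge1$, let
$$O_{d,q}=\{x\in\mathbb N^d:\min S(x)\ge q\},$$
and let $O_{0,0}=\mathbb N^0$. If $q=da+j$ with $0\le j<d$, then $O_{d,q}$ is the orthant
$$x[i]\ge a+1\quad(i<j),\qquad x[i]\ge a\quad(i\ge j).$$
Its least element is its corner, which has norm $\lceil q/d\rceil$.

**Lemma 10.** If $0\le q\le d(f(t)-1)$, then $E_{d,q}(t)$ is well defined. The greedy sequence of $O_{d,q}$ started at time $t$ finishes at time $E_{d,q}(t)$.

*Proof.* We use induction on $d$ and, for fixed $d$ and $t$, downward induction on $q$.

Suppose $q=d(f(t)-1)$, which includes the case $d=0$. The only element of $O_{d,q}$ of norm less than $f(t)$ is its least element. So the sequence has one term, and it finishes at time $t+1$.

Otherwise write $q=da+j$, with $0\le j<d$ and $a\le f(t)-2$. Then $O_{d,q}$ is the disjoint union of $O_{d,q+1}$ and
$$Y=\{x:\min S(x)=q\}=\{x\in O_{d,q}:x[j]=a\},$$
and $O_{d,q+1}$ lies entirely above $Y$. The corner of $O_{d,q+1}$ has norm $a+1<f(t)$. By (C) and induction, the sequence runs in $O_{d,q+1}$ until time $t'=E_{d,q+1}(t)>t$, and then continues as the greedy sequence of $Y$.

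Deleting coordinate $j$ maps $Y$ bijectively onto $O_{d-1,q'}$, where
$$q'=(d-1)a+j=q-\lfloor q/d\rfloor.$$
By (D), this map preserves $\prec$. It does not affect the control condition, because the deleted value $a$ is less than $f(t)$. Finally,
$$q'\le(d-1)(a+1)\le(d-1)(f(t')-1).$$
So the induction hypothesis applies, and the sequence finishes at time $E_{d-1,q'}(t')=E_{d,q}(t)$. ∎

**Proof of Theorem 1.** The least element of each summand has norm $0$. By (C), the greedy sequence of $\mathbb N^\tau$ runs through the summands $1,\dots,r$ in turn. Since $O_{k,0}=\mathbb N^k$, Lemma 10 shows that it finishes at time $(E_{k_r,0}\circ\dots\circ E_{k_1,0})(t)$. By (8), its length is $L_\tau(t)$. ∎

## 6. Evaluating the recursion

### Proof of Corollary 3

Put $\beta=a+1$ and $n=f(t)-1$. From (2) we get $E_{1,q}(u)=u+f(u)-q$. Hence, for $u\ge t$,
$$f(E_{1,q}(u))-q=\beta\,(f(u)-q).$$

For $0\le c\le n$, let $z_c=f(E_{2,2c}(t))-c$. Then $z_n=f(t+1)-n=\beta$. For $c<n$, two steps of (2) give
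$$E_{2,2c}(t)=E_{1,c}\bigl(E_{1,c+1}(E_{2,2c+2}(t))\bigr),$$
so $z_c=\beta(\beta z_{c+1}+1)$. Therefore
$$z_0=\beta+\beta^3+\dots+\beta^{2n+1}.$$
By Theorem 1, we also have $z_0=f(t+L_2(t))=f(t)+aL_2(t)$. The formula follows. ∎

### Proof of Corollary 4

Let $f(x)=x+1$. Define $\lambda_1(m)=m+1$. For $d\ge2$, define $\lambda_d(0)=1$ and, for $m\ge1$,
$$\lambda_d(m)=\mu+\lambda_{d-1}(v),\qquad\text{where}\quad \mu=\lambda_d(m-1),\quad v=(d-1)\mu+m-\lceil m/d\rceil.\tag{9}$$

We claim that $E_{d,dt-m}(t)=t+\lambda_d(m)$ for $0\le m\le dt$. This follows by induction from (2), because for $q=dt-m$ we have
$$q-\lfloor q/d\rfloor=(d-1)(t+\mu)-v.$$
In particular,
$$L_k(t)=\lambda_k(kt).$$

Clearly $\lambda_d(m)\ge m+1$. So $\mu\ge m$ in (9), and
$$\mu\le v\le d\mu-1.\tag{10}$$

For $d=2$, equation (9) reads $\lambda_2(m)=2\lambda_2(m-1)+\lfloor m/2\rfloor+1$. By induction,
$$\lambda_2(m)=\lfloor2^{m+3}/3\rfloor-\lceil m/2\rceil-1,\qquad 2^m\le\lambda_2(m)<2^{m+2}.\tag{11}$$
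Hence
$$\begin{aligned}\lambda_3(1)&=1+\lambda_2(2)=9,\\ \lambda_3(2)&=9+\lambda_2(19)=1398099,\\ \lambda_3(3)&=1398099+\lambda_2(2796200)=(2^{2796203}-8)/3.\end{aligned}$$
The last number is $L_3(1)$.

We use the following elementary properties of the Ackermann functions. Each $\mathrm{Ack}_d$ is strictly increasing, $\mathrm{Ack}_2(x)=2^x$, and $\mathrm{Ack}_d(2)=4$. For $d\ge2$,
$$\mathrm{Ack}_d(x+1)=\mathrm{Ack}_{d-1}(\mathrm{Ack}_d(x))\ge2\,\mathrm{Ack}_d(x).$$
Consequently, for $d\ge3$,
$$\mathrm{Ack}_d(3)=\mathrm{Ack}_{d-1}(4)\ge2^{d+1}\ge2d+3.$$

*Lower bound.* We prove that $\lambda_d(m)>\mathrm{Ack}_d(m+2)$ when $d=3$ and $m\ge2$, and when $d\ge4$ and $m\ge1$. We use induction on $d$, and then on $m$.

For $d=3$, the base case is $\lambda_3(2)>65536=\mathrm{Ack}_3(4)$. For $d\ge4$, it is
$$\lambda_d(1)>\lambda_{d-1}(d-1)>\mathrm{Ack}_{d-1}(d+1)\ge\mathrm{Ack}_d(3).$$
In the inductive step we have $v\ge\mu\ge2$. So $\lambda_{d-1}(v)\ge\mathrm{Ack}_{d-1}(v)$, by (11) if $d=3$ and by induction otherwise. Thus
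$$\lambda_d(m)>\mathrm{Ack}_{d-1}(\mu)>\mathrm{Ack}_{d-1}(\mathrm{Ack}_d(m+1))=\mathrm{Ack}_d(m+2).$$

*Upper bound.* By the same kind of induction, we prove the stronger inequality
$$2d\,\lambda_d(m)\le\mathrm{Ack}_d(m+3)\qquad(d\ge3,\ m\ge1).$$
We have $\lambda_{d-1}(v)\le\mathrm{Ack}_{d-1}(v+3)$, by (11) if $d=3$ and by induction otherwise. Also $\mu\le v\le\lambda_{d-1}(v)$ and $4d\le2^{d+1}$. Hence
$$2d\,\lambda_d(m)\le4d\,\mathrm{Ack}_{d-1}(v+3)\le\mathrm{Ack}_{d-1}(v+d+4).$$
It remains to check that $v+d+4\le\mathrm{Ack}_d(m+2)$.

* If $m=1$, then $v+d+4=2d+3\le\mathrm{Ack}_d(3)$.
* If $m\ge2$, then $\mu\ge2$. By (10) and induction on $m$,
$$v+d+4\le d\mu+d+3\le2d\mu\le\mathrm{Ack}_d(m+2).$$

Taking $d=k$ and $m=kt$ gives both bounds on $L_k(t)$.

*Comparison with (1).* We have $G_1(u)=2u+1$, and induction gives $G_d(u)\ge\mathrm{Ack}_d(u)$ for all $d\ge1$. So if $c\ge0$ and $t+1\ge\mathrm{Ack}_k(c+1)$, then
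$$G_k(t)\ge\mathrm{Ack}_{k-1}^{kt}(t+1)\ge\mathrm{Ack}_k(kt+c+1)>\mathrm{Ack}_k(kt+c)+t.\qquad∎$$
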